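# How accurate can PCA be after sketching?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large data matrix is often compressed by a random sketch before its principal components are computed. Yang, Liu, Dobriban and Woodruff found the exact accuracy of this procedure in the spiked model for five sketches, with white noise and a fixed number of signals. We find it for sketches with an arbitrary spectrum, general noise covariance, and signal rank $o(n)$. A sketch affects the eigenvectors through one explicit *effective dimension*. We deduce that (a) no data-oblivious sketch beats an orthogonal one; (b) two nonzero entries per column attain this optimum, while one in general does not; (c) OSNAP matches a Gaussian sketch above an explicit signal strength and recovers nothing below it, at every sparsity level; (d) for unnormalized CountSketch, this cutoff diverges with the sample size.

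## 1 Introduction

Data sets with many samples and many features make principal component analysis (PCA) expensive. A common remedy is to replace the $n\times p$ data matrix $Y$ by $SY$, where $S$ is a random $r\times n$ matrix, and to run PCA on the result. How much accuracy is lost? Which $S$ loses the least? How sparse can it be?

Yang, Liu, Dobriban and Woodruff [1] answered the first question for Haar, iid, sampling, Hadamard and normalized CountSketch matrices. They take $n,p,r$ proportional, a fixed signal rank and white noise. For correlated noise, their theorem is an expansion for strong signals. They argue heuristically that a flat sketch spectrum is best, and they leave the sparse OSNAP sketches open.

Here we treat all three questions. Theorem 1 extends the limit theorems of [1] to real sketches with no condition on their spectrum. Theorems 2 and 3 identify the optimal sketches and the sparsity they need. Theorem 4 settles OSNAP and CountSketch.

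### 1.1 Related work

The closest work is [1]. Sketched noise has a separable covariance, and outliers for such noise are studied in [2, 3, 4]. Those papers give finer error estimates than ours, for boundedly many spikes on top of bounded spectra with a regular edge. These conditions fail for very sparse sketches. Growing rank is studied in [5] under a local law hypothesis, and in [6] for isotropic noise. Optimal diagonal weights for PCA are found in [7]. Unbounded diagonal weights are treated in [8], with spikes much larger than $n^{1/4}$. The randomized SVD, a different algorithm, is analyzed in [9].

Our main tool is the two-sided bound of Bandeira, Cipolloni, Schröder and van Handel [6], combined with universality [10] and Lehner's formula [11]. From [6] we also take the ideas of controlling a low-rank mean in that formula and of recovering eigenvectors by convexity. The reduction to a small matrix follows [12, 1]. Overlaps of the form $\ell\theta'/\theta$ are familiar from [2].

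Outliers caused by high degrees were found in [13, 14] for sparse Wigner matrices. They were located in [15] for rectangular matrices with independent entries and logarithmic sparsity. We need the analogue for OSNAP, whose entries are dependent, at all sparsities. We prove it by a short walk count, using the open edges of Sinai and Soshnikov [16]. Jumps in the overlap also appear in [17], where they come from a thin spectral edge. The deterministic matrix in Section 3.3 is the Spectral Tetris frame of [18].

## 2 Sketching in PCA

We observe
$$Y=WDU^\top+X\Sigma^{1/2},\qquad \tilde Y=SY .$$
Here $W$ and $U$ have $k$ orthonormal columns, and $D$ is diagonal with entries $d_1\ge\dots\ge d_k\ge0$. The sketch $S\neq0$ is real, and $(S,W,D)$ is independent of the noise $X$. We use the following notation, with eigenvalues in decreasing order.

- $\Sigma$ has eigenvalues $\sigma_j$.
- $T=\Sigma+UD^2U^\top$ has eigenpairs $(\ell_j,v_j)$.
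- $\tilde Q=\tilde Y^\top\tilde Y$ has eigenpairs $(\tilde\lambda_j,\tilde v_j)$.
- $A=S^\top S$, and $B=SS^\top$ has eigenvalues $s_\mu$.

The letters $C,\tau,c_0$ denote positive constants, and "whp" means with probability tending to one.

### 2.1 Heuristics

An orthogonal sketch keeps $r$ equally weighted combinations of the samples. A general sketch weights them unequally, and we will see that the relevant weights are $x_\mu=s_\mu/(t-s_\mu)$ for a suitable $t$. A weighted average has effective sample size $(\sum x_\mu)^2/\sum x_\mu^2\le r$. So the sketch should behave like an orthogonal one with this many rows. If a few $s_\mu$ are very large, they take all the weight and PCA should fail.

### 2.2 Key takeaways

The table is an informal summary for one spike $d$, with $\Sigma=I$, $p/n\to\gamma$ and $r/n\to\xi$. No row requires a delocalized signal.

| Sketch | Nonzeros per column | Limit of $\langle v_1,\tilde v_1\rangle^2$ |
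|---|---|---|
| Haar (optimal) | $r$ | $(\xi-\gamma/d^4)_+/(\xi+\gamma/d^2)$ |
| Section 3.3 | at most 2 | the same as Haar |
| iid | $r$ | $c_G(d)_+$, see (5) |
| OSNAP | $\zeta$ | $c_G(d)\,1\{d>d_*\}$, see (6) |
| CountSketch | 1 | $1\{d^2>\gamma\log n/\log\log n\}$ |

### 2.3 Details

**Assumption 1.** We have $r\le n$, $p\le Cn$, $k=o(n)$, $\|\Sigma\|\le C$ and $\operatorname{tr}\Sigma\ge n/C$. The entries $x_{ij}$ are independent with mean zero and variance $1/n$. For some $q_n=o(\log^{-2}n)$,
$$\sum_{i,j}\mathbb E\,x_{ij}^2\,1\{|x_{ij}|>q_n\}\to0 .$$

This holds under the $4+\tau$ moments assumed in [1]. It also covers sparse noise with bounded nonzero values and $\gg\log^4n$ nonzeros per column, a case left open there.

**Assumption 2 (Isotropy).** For each fixed $m\ge1$,
$$d_1^2\,\big\|W^\top A^mW-n^{-1}\operatorname{tr}(A^m)I_k\big\|=o_P(s_1^m).$$

This constrains only the orientation of $S$ relative to $W$. By Lemma B.1, it holds for every $S$ if $W$ is uniformly random and $d_1$ is bounded.

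For $\ell>\sigma_1$ and $t>s_1$, set
$$y(\ell)=\frac1n\sum_j\frac{\sigma_j}{\ell-\sigma_j},\qquad g(t)=\frac1n\sum_\mu\frac{s_\mu}{t-s_\mu}.$$
Define $y_2$ and $g_2$ in the same way, with each summand squared. Let $t=t(\ell)$ be the unique solution of $g(t)=y(\ell)$, and put
$$\theta(\ell)=\ell\,t\,y(\ell),\qquad \xi_S(\ell)=\frac{g(t)^2}{g_2(t)},\qquad c(\ell)=\frac{\xi_S(\ell)-y_2(\ell)}{\xi_S(\ell)+y(\ell)}. \tag{1}$$
We call $n\xi_S$ the *effective dimension*. By Lemma A.1, $c$ is increasing and has one zero $\ell_c$. For $\ell\geq 0$, write
$$\lambda_+=\theta(\ell_c),\qquad \Theta(\ell)=\theta(\ell\vee\ell_c),\qquad c_+(\ell)=c(\ell\vee\ell_c).$$

**Theorem 1 (General sketches).** Suppose Assumptions 1 and 2 hold, and fix $i$.

(a) We have $\tilde\lambda_i\vee\lambda_+=(1+o_P(1))\Theta(\ell_i)$ and $\tilde\lambda_1=(1+o_P(1))\Theta(\ell_1)$.

(b) Suppose $\ell_j\ge(1+\tau)\ell_{j+1}$ for $j\le i$, and $\tilde\lambda_i\ge(1-o_P(1))\lambda_+$. Then for every fixed $\delta>0$,
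$$c_+(e^{-\delta}\ell_i)-o_P(1)\le\langle v_i,\tilde v_i\rangle^2\le c_+(e^{\delta}\ell_i)+o_P(1). \tag{2}$$
Moreover, for every unit vector $u\perp v_i$ independent of $X$,
$$\langle u,\tilde v_i\rangle^2\le\sum_{j<i}\big[c_+(e^{\delta}\ell_j)-c_+(e^{-\delta}\ell_j)\big]+o_P(1). \tag{3}$$
For $i=1$, the upper bound in (2) needs no eigenvalue gap.

By (a), the hypothesis on $\tilde\lambda_i$ is automatic if $i=1$ or $\Theta(\ell_i)\ge(1+\tau)\lambda_+$. The parameter $\delta$ is present because $c_+$ can develop a jump as $n\to\infty$. Away from such jumps, letting $\delta\downarrow0$ gives
$$\langle u,\tilde v_i\rangle^2=c_+(\ell_i)\langle u,v_i\rangle^2+o_P(1)$$
for every deterministic unit vector $u$. The proof is in Appendix A.

## 3 Types of random projections

### 3.1 Orthogonal projections

If $A$ is a projection of rank $\xi n$, then $t=1+\xi/y$ and $\xi_S=\xi$. Hence
$$\theta(\ell)=\ell\,(\xi+y(\ell)),\qquad c_+(\ell)=c^{\,\xi}(\ell):=\frac{(\xi-y_2(\ell))_+}{\xi+y(\ell)}, \tag{4}$$
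with $c^{\,\xi}=0$ on $[0,\sigma_1]$. For general $\Sigma$, this replaces the strong-signal expansion of [1] by an exact formula.

For $\Sigma=I$ and $\ell=1+d^2$, we have $y\to\gamma/d^2$ and $y_2\to\gamma/d^4$. This recovers the Haar, sampling, Hadamard and normalized CountSketch theorems of [1]. Indeed, Assumption 2 reduces to $W^\top AW=\xi I+o_P(1)$, which is checked there. The hypothesis on $\tilde\lambda_i$ follows from interlacing and the Marchenko–Pastur law.

**Theorem 2 (Optimality).** For every $S$ and every $\ell>\sigma_1$,
$$\xi_S(\ell)\le\xi_2:=\frac{(\operatorname{tr}B)^2}{n\operatorname{tr}B^2}\le\frac rn ,\qquad\text{so that}\qquad c_+\le c^{\,\xi_2}\le c^{\,r/n}.$$
Equality $\xi_S(\ell)=r/n$ holds if and only if $B$ is a multiple of $I_r$. Moreover, suppose Assumption 1 holds and $D$ is deterministic and bounded. Then for any law of $S$ there is a deterministic $W$ such that, for all $\delta>0$,
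$$\langle v_1,\tilde v_1\rangle^2\le c^{\,r/n}(e^\delta\ell_1)+o_P(1).$$

For white noise, $c^{\,\xi_2}$ appears in [1] as a strong-signal approximation. Theorem 2 shows that it is an upper bound at every strength.

### 3.2 Projections with iid entries

Let $S$ have iid centered entries with variance $1/n$ and $4+\tau$ moments. Let $r/n\to\xi\in(0,1)$, and fix $k$ and $D$. Apply Lemmas A.2 and A.3 with $S$ in the role of the noise. They give $s_1\to(1+\sqrt\xi)^2$ and, for unit $w$ and $0<y<\sqrt\xi$,
$$w^\top A(t-A)^{-1}w\to y\qquad\text{at}\quad t=(1+y)(\xi+y)/y .$$
Hence Assumption 2 holds. For $\Sigma=I$, $p/n\to\gamma$ and $d^2>\gamma/\sqrt\xi$, the functions $\theta$ and $c$ at $\ell=1+d^2$ converge to
$$\theta_G(d)=(1+d^2)\Big(1+\frac\gamma{d^2}\Big)\Big(\xi+\frac\gamma{d^2}\Big),\qquad 
c_G(d)=\frac{\xi-\gamma(1+\gamma+\xi)d^{-4}-2\gamma^2d^{-6}}{(1+\gamma d^{-2})(\xi+\gamma d^{-2})}. \tag{5}$$
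These are closed forms for the limits in [1]. The threshold $d_c$ is the positive zero of $c_G$, and it satisfies $d_c^2>\gamma/\sqrt\xi$.

### 3.3 Sparse orthogonal projections

Each fast sketch in [1] has a drawback. Sampling needs a delocalized signal, the Hadamard transform is dense, and normalized CountSketch wastes a fraction $e^{-n/r}$ of its rows. The following sketch avoids all three.

Let $\rho=r/n\le1/2$. Attach the interval $[(j-1)\rho,j\rho]$ to column $j$, and $[\mu-1,\mu]$ to row $\mu$. For $1\le\mu<r$, let $j=\lfloor\mu/\rho\rfloor$, $a=\mu-j\rho$ and $b=2\rho-a$. In rows $\mu,\mu+1$ and columns $j+1,j+2$, place the block
$$\begin{pmatrix}\sqrt{a/2}&\sqrt{a/2}\\ \sqrt{b/2}&-\sqrt{b/2}\end{pmatrix}.$$
Give each remaining column a single entry $\sqrt\rho$, in the row whose interval contains its own. Finally, permute the columns uniformly at random and multiply them by independent signs.

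**Theorem 3 (Two entries per column).**

(a) This sketch has $SS^\top=I_r$. It satisfies Assumption 2 for every deterministic $W$ if $d_1^2k\sqrt r=o(n)$. Thus it attains the optimum (4), and $SY$ costs $O(\operatorname{nnz}(Y))$ operations.

(b) Suppose Assumption 1 holds with $\Sigma=I$, $k=1$, $p/n\to\gamma$ and $r/n\to\xi>0$, where $1/\xi$ is not an integer. Fix $d$ with $d^4>\gamma/\xi$. If $S$ has at most one nonzero entry per column, then for some deterministic $W$ the overlap $\langle v_1,\tilde v_1\rangle^2$ does not converge in probability to $(\xi-\gamma/d^4)/(\xi+\gamma/d^2)$.

Theorems 2 and 3 are proved in Appendix B.

### 3.4 CountSketch and OSNAP

Now let the columns of $S$ be independent. Each has $\zeta$ nonzero entries $\pm\zeta^{-1/2}$, with uniformly random positions and independent signs. CountSketch is the case $\zeta=1$. With $\phi(x)=x\log x-x+1$, define $\alpha_n>n/r$ and $d_*>0$ by
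$$\frac{n\zeta}r\,\phi\Big(\frac{r\alpha_n}n\Big)=\log n,\qquad d_*^2=\max\{d_c^2,\ \gamma(\alpha_n-1/\xi)\}. \tag{6}$$
The number $\alpha_n$ is the typical value of the largest squared row norm of $S$.

**Theorem 4 (OSNAP at every sparsity).** Suppose Assumption 1 holds with $\Sigma=I$, $k=1$, $p/n\to\gamma$ and $r/n\to\xi\in(0,1)$. Let the signal be deterministic, with strength $d=d_n\ge\tau$. For any sequence $1\le\zeta\le r$,
$$\tilde\lambda_1=(1+o_P(1))\,\frac{\theta_G(d\vee d_*)}{\xi},\qquad
\langle v_1,\tilde v_1\rangle^2=\begin{cases}c_G(d)+o_P(1),&d\ge(1+\tau)d_*,\\ o_P(1),&d\le(1-\tau)d_*.\end{cases}$$

The proof is in Appendix C. With $b_*=\xi/\phi(1+\xi d_c^2/\gamma)$, there are three regimes.

1. If $\zeta\ge b_*\log n$, OSNAP is as accurate as a Gaussian sketch.
2. If $\zeta\sim b\log n$ with $0<b<b_*$, the threshold is strictly larger than $d_c$, and the overlap jumps there.
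3. If $\zeta=o(\log n)$, the overlap jumps from $0$ to $1$ at
$$d_*^2\sim\frac{\gamma\log n}{\zeta\log(\zeta^{-1}\log n)}.$$

In particular, after unnormalized CountSketch the leading principal component misses every signal of fixed strength. The row normalization proposed in [1] therefore cannot be dropped from their result.

## 4 Discussion

Our statements are first-order limits in probability, and we report no simulations. The CountSketch threshold grows slowly, so its effect may be small at moderate $n$. Theorem 1 does not describe eigenvalues below $\lambda_+$, where a signal can hide behind outliers created by the sketch. It also excludes sketches that depend on the noise, such as leverage score sampling and iterative methods.

## A Proof of Theorem 1

We condition on $(S,W,D)$ and on the test vector $u$. By passing to subsequences along which Assumption 2 holds almost surely, we may treat them as deterministic. We scale $S$ so that $s_1=1$. The proof never uses $W^\top W=I$.

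### A.1 The limiting functions

**Lemma A.1.** We have $c=d\log\theta/d\log\ell$, and $c$ increases strictly from $-\infty$ to $1$. Also $\lambda_+\ge s_1\operatorname{tr}\Sigma/n$. If $\ell>\ell_c$ and $\theta(\ell)\ge(1+\varepsilon)\lambda_+$, then $\ell\ge(1+\varepsilon)\sigma_1$ and $t(\ell)\ge(1+\varepsilon)s_1$.

*Proof.* We have $-\ell y'=y+y_2$ and $-tg'=g+g_2$. Therefore
$$\frac{d\log\theta}{d\log\ell}=1+\frac{y+y_2}{y+g_2}-\frac{y+y_2}y=1-\frac{1+y_2/y}{1+g/g_2}=c .$$
Let $y_3$ be the analogous sum of cubes. By Cauchy–Schwarz,
$$-\ell y^2(y_2/y)'=yy_2+2yy_3-y_2^2>0 .$$
So $y_2/y$ decreases from $\infty$ to $0$. The same holds for $g_2/g$, and $t(\ell)$ increases. This proves the claims on $c$. The remaining claims follow because $c<1$ and $\ell y(\ell)$ decreases to $\operatorname{tr}\Sigma/n$. ∎

Thus $x\mapsto\log\Theta(e^x)$ is convex, nondecreasing and $1$-Lipschitz, with derivative $c_+(e^x)$.

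### A.2 The resolvent

In Sections A.2 and A.3 we may assume $|x_{ij}|=o(\log^{-2}n)$ uniformly. To see this, truncate $x_{ij}$ at $q_n$ and center it. Its variance drops by some $e_{ij}\le\min\{1/n,\,2\mathbb E x_{ij}^21\{|x_{ij}|>q_n\}\}$, which we restore by adding an independent $\pm\sqrt{e_{ij}}$. This changes $X$ by $o_P(1)$ in Frobenius norm. As $\lambda_+\ge1/C$, Proposition A.4 below is unaffected.

We use the following consequence of [6, Corollary 2.3], [10, Corollary 2.7] and Lehner's formula [11].

**Fact.** Let $H$ be a sum of independent centered symmetric $N\times N$ matrices, each of norm at most $\varrho$. Let $\sigma^2=\|\mathbb EH^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $H$. For deterministic symmetric $K$, with probability at least $1-2/N$, the eigenvalue $\lambda_{\max}(K+H)$ differs from
$$\inf_{Z>0}\lambda_{\max}\big(K+Z^{-1}+\mathbb E\,HZH\big)$$
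by at most $C\big(\sqrt{v\sigma}\log^{3/4}N+v\log^{1/2}N+\varrho^{1/3}\sigma^{2/3}\log^{2/3}N+\varrho\log N\big)$. Here $Z$ ranges over positive definite Hermitian matrices.

We apply it to
$$H=\begin{pmatrix}0&\Sigma^{1/2}X^\top S^\top\\ SX\Sigma^{1/2}&0\end{pmatrix}.$$
Define
$$\mathcal S(Z)=\frac1n\begin{pmatrix}\operatorname{tr}(BZ_{22})\Sigma&0\\0&\operatorname{tr}(\Sigma Z_{11})B\end{pmatrix},\qquad \Lambda(K)=\inf_{Z>0}\lambda_{\max}\big(K+Z^{-1}+\mathcal S(Z)\big).$$
For $\ell\ge\ell_c$, put $t=t(\ell)$, $z=\sqrt{\theta(\ell)}$ and
$$\Pi=z^{-1}\operatorname{diag}\big((I-\Sigma/\ell)^{-1},\,(I-B/t)^{-1}\big).$$
By (1), $\mathcal S(\Pi)=z\operatorname{diag}(\Sigma/\ell,B/t)$. Hence $\Pi^{-1}+\mathcal S(\Pi)=z$.

**Lemma A.2.**

1. For deterministic symmetric $K$, $\lambda_{\max}(K+H)=\Lambda(K)+o_P(1)$.
2. If $Z>0$ and $Z^{-1}+\mathcal S(Z)\le z$, then $\mathcal S(Z)\ge\mathcal S(\Pi)$.
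3. We have $\Lambda(0)=\sqrt{\lambda_+}$. If $K$ has zero diagonal blocks, then $\Lambda(K)\ge\sqrt{\lambda_+}$.

*Proof.* (1) Here $\sigma\le C$, $v^2\le C/n$ and $\varrho=o(\log^{-2}n)$, so the error in the Fact is $o(1)$. The maps $\mathcal S$ and $Z\mapsto\mathbb E\,HZH$ are both order preserving. They differ only in off-diagonal blocks such as $n^{-1}BZ_{12}^\top\Sigma$, which have norm at most $C\|Z\|/n$. Replacing $Z$ by $(Z^{-1}+n^{-1/2})^{-1}$ raises either objective by at most $n^{-1/2}$ and ensures $\|Z\|\le\sqrt n$. So the two infima differ by $O(n^{-1/2})$.

(2) First let $z>0$ be any number with $Z^{-1}+\mathcal S(Z)\le z$. Define $\ell',t'$ by $\mathcal S(Z)=z\operatorname{diag}(\Sigma/\ell',B/t')$. Then $\ell'>\sigma_1$, $t'>s_1$ and $Z\ge(z-\mathcal S(Z))^{-1}$. Applying $\mathcal S$ to this inequality gives
$$z^2\ge\ell't'\max\{y(\ell'),g(t')\}. \tag{7}$$
Choose $\ell''$ so that $y(\ell'')$ equals this maximum. Then $\ell''\le\ell'$ and $t(\ell'')\le t'$, with at least one equality. Hence $z^2\ge\theta(\ell'')\ge\lambda_+$.

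Now let $z^2=\theta(\ell)$. Then $\ell''\le\ell$, so $\ell'\le\ell$ or $t'\le t$. Since $\ell y(\ell)$ and $tg(t)$ are decreasing, (7) shows that each of these inequalities implies the other. So both hold, which is the claim.

(3) We just showed $\Lambda(0)\ge\sqrt{\lambda_+}$. Taking $Z=\Pi$ at $\ell_c$ gives equality. For the last claim, let $Z_d$ be the block diagonal part of $Z$. Passing to block diagonal parts removes $K$ and does not increase $\lambda_{\max}$. Also $(Z^{-1})_d\ge Z_d^{-1}$ and $\mathcal S(Z)=\mathcal S(Z_d)$. Thus $\Lambda(K)\ge\Lambda(0)$. ∎

**Lemma A.3.** Fix $\varepsilon>0$. Let $\ell>\ell_c$ satisfy $\theta(\ell)\ge(1+\varepsilon)\lambda_+$, and put $G=(z-H)^{-1}$. Let $V$ be deterministic, with $1\le k'=o(n)$ columns and $V^\top\Pi V=I$. Then $\Gamma=V^\top GV$ satisfies $\|\Gamma\|=1+o_P(1)$. Also $\|\Gamma^{-1}x-x\|=o_P(1)$ for each deterministic unit vector $x$.

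*Proof.* Let $K=VV^\top$, so that $\Pi^{1/2}K\Pi^{1/2}$ is a nonzero projection. If $\Lambda(K)<z$, some $Z$ has $K+Z^{-1}+\mathcal S(Z)\le z$. Lemma A.2(2) then gives $K<z-\mathcal S(\Pi)=\Pi^{-1}$, which is false. So $\Lambda(K)\ge z$.

Next take $Z=(\Pi^{-1}-K+\eta)^{-1}$ with $\eta=\sqrt{k'/n}$. It exceeds $(\Pi^{-1}+\eta)^{-1}\le\Pi$ by a positive semidefinite matrix of rank $k'$ and norm at most $1/\eta$. So $\mathcal S(Z)\le\mathcal S(\Pi)+C\eta$, and $\Lambda(K)\le z+C\eta$.

It follows that $z'=\lambda_{\max}(K+H)=z+o_P(1)$. By Lemma A.2, $z-\|H\|\ge c_0z$ whp. Hence $z'-H-VV^\top$ is positive semidefinite and singular, while $z'-H>0$. This means $\|V^\top(z'-H)^{-1}V\|=1$. Since $(z'-H)^{-1}$ lies between $(1\pm o_P(1))G$, we get $\|\Gamma\|=1+o_P(1)$.

Applying this to the single column $Vx$ gives $x^\top\Gamma x=1+o_P(1)$. The two estimates imply $\|\Gamma x-x\|=o_P(1)$. Finally, $G\ge1/(2z)$ whp, and $\|\Pi\|\le C_\varepsilon/z$ by Lemma A.1. So $\Gamma^{-1}$ is bounded whp. ∎

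### A.3 The spiked eigenvalues

**Proposition A.4.** Fix $i$ and $h\in\mathbb R$. For a unit vector $u$, let $R=\exp(huu^\top/2)$. Then
$$\lambda_i(R\tilde QR)\vee\lambda_+=(1+o_P(1))\,\Theta(\lambda_i(RTR)).$$
Moreover, $\tilde\lambda_1\ge(1-o_P(1))\lambda_+$.

*Proof.* Take $\ell$ as in Lemma A.3, and set
$$K=\begin{pmatrix}z(I-R^{-2})&UDW^\top S^\top\\ SWDU^\top&0\end{pmatrix}.$$
For $h=0$ we have $\lambda_{\max}(K+H)=\tilde\lambda_1^{1/2}$, so Lemma A.2 gives the last claim.

**Step 1: reduction to a deterministic matrix.** Let $n_-$ count negative eigenvalues. By a Schur complement, $R\tilde QR$ has exactly $n_-(G^{-1}-K)$ eigenvalues above $z^2$. Write $K=VK_0V^\top$, with $V$ as in Lemma A.3 and $k'\le2k+1$. When $G>0$, for any $a>0$,
$$n_-(G^{-1}-K)=n_-(\Gamma^{-1}-K_0),\qquad n_-(a\Pi^{-1}-K)=n_-(a-K_0).$$
Indeed, both sides of the first identity count the eigenvalues of $K_0\Gamma$ above $1$, and the second is analogous.

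Fix a small $\eta>0$. By Lemma A.3, whp $\Gamma^{-1}\ge1-\eta$. Also, whp the quadratic form of $\Gamma^{-1}$ is at most $1+\eta$ on any given $i$-dimensional subspace. Hence, whp,
$$i\wedge n_-\big((1+\eta)\Pi^{-1}-K\big)\le n_-(G^{-1}-K)\le n_-\big((1-\eta)\Pi^{-1}-K\big). \tag{8}$$

**Step 2: the deterministic matrix.** For $a=1\pm\eta$, the lower right block of $a\Pi^{-1}-K$ is positive definite. Its Schur complement, divided by $z$, is
$$R^{-2}+(a-1)I-\frac{a\Sigma}\ell-\frac{UDFDU^\top}{a\ell y},\qquad F=W^\top A(t-A)^{-1}W. \tag{9}$$
Since $y=g(t)$,
$$F-yI=\sum_{m\ge1}t^{-m}\big(W^\top A^mW-n^{-1}\operatorname{tr}(A^m)I\big).$$
Each term is $o(d_1^{-2})$ by Assumption 2. We have $t\ge1+\varepsilon$, $0\le A^m\le A$ and $y\ge\operatorname{tr}A/(nt)$. So the terms with $m>m_0$ have total norm at most $C_\varepsilon(1+\varepsilon)^{-m_0}y+o(d_1^{-2})$. Thus $\|F-yI\|=o(y)+o(d_1^{-2})$.

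As $\ell y\ge1/C$, the matrix (9) lies between the two matrices $(1\mp C\eta)R^{-2}-(1\pm C\eta)T/\ell$. Taking $\eta$ small in (8), we conclude that whp:

- if $\lambda_i(RTR)\le\ell/(1+\varepsilon)$, then $\lambda_i(R\tilde QR)\le\theta(\ell)$;
- if $\lambda_i(RTR)\ge(1+\varepsilon)\ell$, then $\lambda_i(R\tilde QR)>\theta(\ell)$.

**Step 3: the choice of $\ell$.** Put $\Theta_i=\Theta(\lambda_i(RTR))$. Choose $\ell>\ell_c$ with $\theta(\ell)=(1+\varepsilon)\Theta_i$. Since $\log\Theta(e^x)$ is $1$-Lipschitz, the first implication applies and gives the upper bound. If $\Theta_i\ge(1+\varepsilon)^2\lambda_+$, choose $\theta(\ell)=\Theta_i/(1+\varepsilon)$ and use the second. Otherwise $\lambda_+\ge\Theta_i/(1+\varepsilon)^2$ already. As $\varepsilon$ is arbitrary, the proof is complete. ∎

The case $h=0$ is Theorem 1(a).

### A.4 The spiked eigenvectors

For $m\le i$, let $\Xi=(\tilde v_1,\dots,\tilde v_m)$ and $O_m(u)=\|\Xi^\top u\|^2$. We have $\tilde Q\ge\Xi\operatorname{diag}(\tilde\lambda_1,\dots,\tilde\lambda_m)\Xi^\top$. Therefore
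$$\prod_{j\le m}\frac{\lambda_j(R\tilde QR)}{\tilde\lambda_j}\ge\det(\Xi^\top R^2\Xi)=1+(e^h-1)O_m(u)\ge e^{hO_m(u)} .$$
The hypothesis on $\tilde\lambda_i$ and part (a) give $\tilde\lambda_j=(1+o_P(1))\Theta(\ell_j)$ for $j\le i$. So Proposition A.4 yields
$$h\,O_m(u)\le\sum_{j\le m}\log\frac{\Theta(\lambda_j(RTR))}{\Theta(\ell_j)}+o_P(1). \tag{10}$$

By monotonicity of $c_+$, it suffices to treat $\delta\le\log(1+\tau)$. Take $h=\pm\delta$. If $u=v_a$ with $a\le m$, the top $m$ eigenvalues of $RTR$ are those of $T$, with $\ell_a$ replaced by $e^h\ell_a$. Then (10) and convexity give
$$c_+(e^{-\delta}\ell_a)-o_P(1)\le O_m(v_a)\le c_+(e^\delta\ell_a)+o_P(1).$$
If $u\perp v_1,\dots,v_m$, the top $m$ eigenvalues do not change, so $O_m(u)=o_P(1)$.

Now (2) follows from $\langle v_i,\tilde v_i\rangle^2=O_i(v_i)-O_{i-1}(v_i)$. For (3), expand $u$ in $v_1,\dots,v_{i-1}$ and a unit vector orthogonal to $v_1,\dots,v_i$. Then use Cauchy–Schwarz and the bound $\langle v_a,\tilde v_i\rangle^2\le O_i(v_a)-O_a(v_a)$ for $a<i$. The case $m=1$, $u=v_1$, $h>0$ uses no gap. ∎

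## B Proof of Theorems 2 and 3

Let $P$ be a uniformly random signed permutation matrix. For a symmetric matrix $M$ with $\bar M=\operatorname{tr}M/n$, and a unit vector $w$,
$$\mathbb E\,(w^\top P^\top MPw-\bar M)^2\le\frac{2\|w\|_4^4}n\sum_j(M_{jj}-\bar M)^2+\frac{4\|M\|_F^2}{n^2}. \tag{11}$$
Indeed, the signs make the diagonal and off-diagonal parts uncorrelated. The diagonal part has mean $\bar M$ and variance $(n-1)^{-1}\sum_j(w_j^2-1/n)^2\sum_j(M_{jj}-\bar M)^2$. The off-diagonal part has second moment at most $2\|M\|_F^2/(n(n-1))$.

**Lemma B.1.** Let $d_1$ be bounded. Assumption 2 holds in each of these cases.

1. $W$ is uniformly distributed and independent of $S$, and $k=o(n)$.
2. $W$ is deterministic, $k$ is fixed, and $SP$ has the same law as $S$. In addition, either the entries of $W$ tend to zero uniformly, or $n^{-1}\sum_j((A^m)_{jj}-n^{-1}\operatorname{tr}A^m)^2=o_P(s_1^{2m})$ for every $m$.

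*Proof.* Condition on $S$ and take $M=(A/s_1)^m$. In case 1, concentration on the sphere and a $1/4$-net of the unit sphere in $\mathbb R^k$ give $\|W^\top MW-\bar MI\|=O_P(\sqrt{k/n})$. Case 2 follows from (11) and polarization. ∎

*Proof of Theorem 2.* Let $\langle\cdot\rangle$ be the average with weights $s_\mu/\operatorname{tr}B$, and let $f(s)=1/(t-s)$. Since $f^2$ is increasing on $[0,s_1]$,
$$\langle sf^2\rangle\ge\langle s\rangle\langle f^2\rangle\ge\langle s\rangle\langle f\rangle^2 .$$
This is the inequality $\xi_S\le\xi_2$. Cauchy–Schwarz gives $\xi_2\le r/n$ and the equality case. The function $c^{\,\xi}$ is nondecreasing in $\xi$, which gives the bounds on $c_+$.

For uniformly random $W$, the last claim follows from Lemma B.1 and Theorem 1. It remains true with $\delta=\delta_n\to0$ slowly enough. Fubini's theorem then provides a deterministic $W$. ∎

*Proof of Theorem 3.* (a) Since $1/\rho\ge2$, the column pairs are disjoint. The squared entries of each row add up to the length of its interval, which is $1$. The two rows of each block are orthogonal, and every column has squared norm $\rho$. So $A$ is a projection with constant diagonal. By (11) and polarization, $\mathbb E\|W^\top AW-\rho I\|_F^2\le Ck^2r/n^2$.

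(b) Suppose the convergence holds for every deterministic sequence $W=w$. Then it also holds for random $w$ independent of $(S,X)$. Taking $w$ uniform, Theorems 1 and 2 force $\xi_2\to\xi$ in probability.

Scale $S$ so that $\operatorname{tr}B=r$. The rows have disjoint supports, so $B=\operatorname{diag}(b_\mu)$. The convergence $\xi_2\to\xi$ says that $r^{-1}\sum_\mu(b_\mu-1)^2\to0$. Let $a_j=A_{jj}$ and $\rho=r/n$. As $1\notin\xi\mathbb Z$, whp
$$\sum_j|a_j-\rho|\ge\sum_\mu\operatorname{dist}(b_\mu,\rho\mathbb Z)\ge c_0n .$$
The $a_j$ are nonnegative with average $\rho$. After decreasing $c_0$, at least $c_0n$ of them therefore satisfy $a_j\le\rho-c_0$.

Take $w=e_J$ with $J$ uniform. Write $dSw=d'Sw'$, where $d'^2=d^2a_J/\rho$ and $w'=\sqrt{\rho/a_J}\,w$, or $w'=0$ if $a_J=0$. For $(d',w')$, the left side of Assumption 2 has conditional mean, given $S$,
$$\frac{d^2}n\sum_\mu b_\mu\big|b_\mu^{m-1}-r^{-1}\operatorname{tr}B^m\big|=o_P(s_1^m).$$
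Since Theorem 1 does not use $\|w'\|=1$, the overlap is at most $c^{\,\rho}(e^\delta(1+d'^2))+o_P(1)$. For small $\delta$, this is bounded away from the assumed limit with probability at least $c_0-o(1)$, a contradiction. ∎

## C Proof of Theorem 4

### C.1 A bound for randomly signed graphs

**Lemma C.1.** Let $H$ be the adjacency matrix of a simple graph on $N$ vertices, with independent uniform signs on the edges, divided by $\sqrt\zeta$. Suppose that every subgraph with $j\le m+1$ vertices has at most $j+b$ edges, where $b\ge0$. Put $M=\min\{2b+3,m\}$. Then for any positive vertex weights $Z_v$,
$$\mathbb E\operatorname{tr}H^{2m}\le N\Big(\beta+\frac{M^2\max_vZ_v}\zeta\Big)^{2m},\qquad \beta=\max_v\Big(\frac1{Z_v}+\frac1\zeta\sum_{w\sim v}Z_w\Big).$$

*Proof.* The left side equals $\zeta^{-m}$ times the number of closed walks of length $2m$ that use each edge an even number of times. Such a walk visits at most $m+1$ vertices.

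During the walk, call an edge *open* if it has been used an odd number of times. Each step opens or closes an edge. Let $o_v$ be the number of open edges at $v$, plus one if $v$ is the starting vertex. Then $o_v$ is odd at the current vertex and even elsewhere.

Call an opening step into $w$ *bad* if $o_w>0$ just before it. Call a closing step out of $v$ *ambiguous* if $o_v\ge3$ just before it. The quantity $\sum_v(\lceil o_v/2\rceil-1)_+$ rises by one at bad steps, falls by one at ambiguous steps, and is otherwise constant. It starts and ends at zero. So bad and ambiguous steps are equally many.

At any time, at most $M$ available steps are closing or bad. To see this, let $v$ be the current vertex. Form a graph on $\{w:o_w>0\}$ from the open edges and all edges joining $v$ to this set. Apart from $v$, the starting vertex has degree at least one and all others have degree at least two. Hence $\deg v-3\le2b$. Also $\deg v\le m$.

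Give an opening step into $w$ the weight $Z_w/\zeta$, multiplied by $M$ if it is bad. Give a closing step out of $v$ the weight $1/Z_v$, divided by $M$ if it is ambiguous. At each vertex, arrivals equal departures, and incident openings equal incident closings. So opening arrivals equal closing departures, and the factors $Z_v$ cancel. The factors $M$ cancel too. Thus the weights along each counted walk multiply to exactly $\zeta^{-m}$.

After any initial segment of a counted walk, the available steps have total weight at most $\beta+M^2\max_vZ_v/\zeta$. Summing over the steps one at a time proves the lemma. ∎

### C.2 The spectrum of OSNAP

Put $\kappa=1/\xi$. Passing to a subsequence, assume $\alpha_n\to\alpha\in[\kappa,\infty]$. Then $\alpha<\infty$ means $\zeta\ge c_0\log n$, and $\alpha=\infty$ means $\zeta=o(\log n)$.

Let $\nu$ be the Marchenko–Pastur law with mean $1$ and variance $\kappa$, and let $t_\nu(y)=(1+y)(\kappa+1/y)$. The right edge of $\nu$ is $t_\nu(\sqrt\xi)$. For $t=t_\nu(y)$ with $0<y<\sqrt\xi$,
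$$\int\frac{\lambda\,d\nu(\lambda)}{t-\lambda}=y,\qquad \int\frac{d\nu(\lambda)}{t-\lambda}=\frac1{\kappa+1/y}. \tag{12}$$

**Proposition C.2.** If $\alpha=\infty$, then $s_1/\alpha_n\to1$ in probability. If $\alpha<\infty$, then in probability
$$s_1\to t_\nu(y_0),\qquad y_0=\min\{\sqrt\xi,\ 1/(\alpha-\kappa)\},$$
and the spectral measure of $A$ at each coordinate vector converges to $\nu$.

*Proof.* **Step 1: row norms.** Let $a_\mu$ be the squared norm of row $\mu$. The variables $\zeta a_\mu$ are $\operatorname{Bin}(n,\zeta/r)$ and negatively associated [19]. Note that $\phi(x)/x$ increases on $[1,\infty)$. For small fixed $\varepsilon>0$, we have three facts.

- (i) Whp $\max_\mu a_\mu\le(1+\varepsilon)\alpha_n$, by Chernoff's bound and (6).
- (ii) If $\alpha>\kappa$, the number of *heavy* rows, those with $a_\mu\ge(1-\varepsilon)\alpha_n$, has mean at least $n^{\varepsilon-o(1)}$. This follows from Stirling's formula, since $\zeta\alpha_n=O(\log n)$. The variance is at most the mean.
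- (iii) If $\alpha<\infty$, whp each column meets fewer than $J=J(\varepsilon)$ rows with $a_\mu>\kappa+\varepsilon$. Indeed, after conditioning on the column, negative association bounds the total failure probability by $n\zeta^Je^{-c_\varepsilon\zeta J}$.

**Step 2: upper bounds.** Apply Lemma C.1 to the bipartite graph of $S$, conditionally on its edges. Take $m=\lceil L\log n\rceil$ with $L$ fixed. If $\zeta>\log^3n$, then $M^2/\zeta\le m^2/\zeta\to0$.

If $\zeta\le\log^3n$, note that any $q$ given edges are all present with probability at most $(\zeta/r)^q$. So the subgraph hypothesis fails with probability at most
$$\sum_{j\le m+1}\binom{2n}j\binom{j^2}{j+b}\Big(\frac\zeta r\Big)^{j+b}\le(m+1)(C\zeta)^{m+1}n^{-b/2}.$$
This tends to zero for $b=\lceil C'L\log(2\zeta)\rceil$ with $C'$ large. Thus $M^2/\zeta$ is bounded in all cases, and tends to zero if $\zeta\to\infty$. By Markov's inequality, whp
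$$\sqrt{s_1}\le e^{1/L}\big(\beta+M^2\max_vZ_v/\zeta\big).$$

If $\alpha=\infty$, give rows the weight $1$ and columns the weight $\alpha_n^{-1/2}$. By (i), $\beta\le1+(1+\varepsilon)\sqrt{\alpha_n}$.

If $\alpha<\infty$, fix $y<y_0$ and put $\omega=\sqrt{t_\nu(y)}$. Give columns the weight $Z=\omega/(\kappa+1/y)$, and give row $\mu$ the weight $1/(\omega-a_\mu Z)$. By (i), these are positive and bounded. The expression defining $\beta$ equals $\omega$ at each row. At a column it would equal $\omega$ if all adjacent rows had $a_\mu=\kappa$. So by (iii) it is at most $\omega+O(\varepsilon)+o(1)$.

Letting $\varepsilon\to0$, $L\to\infty$ and $y\uparrow y_0$ proves the upper bounds.

**Step 3: spectral measures.** Let $\alpha<\infty$, so that $\zeta\to\infty$. Let $f_j$ be column $j$ of $S$. For $\operatorname{Im}z>0$,
$$[(A-z)^{-1}]_{jj}=-\frac1{z\,\big(1+f_j^\top(B-f_jf_j^\top-z)^{-1}f_j\big)}.$$
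Apply (11) in dimension $r$, with $\|f_j\|_4^4=1/\zeta$. The quadratic form equals $r^{-1}\operatorname{tr}(B-z)^{-1}+o(1)$ in $L^2$, uniformly in $j$. Averaging over $j$ gives the Marchenko–Pastur equation, as in [20, Section 3.3]. Hence each diagonal entry converges to the Stieltjes transform of $\nu$. The same argument applies, uniformly, if one row is deleted and each column has either $\zeta$ or $\zeta-1$ nonzero entries.

**Step 4: lower bounds.** If $\alpha=\infty$, use (ii) and $s_1\ge\max_\mu a_\mu$. If $\alpha<\infty$, Step 3 gives $s_1\ge t_\nu(\sqrt\xi)-o_P(1)$. It remains to treat $y_0<\sqrt\xi$. Fix $y\in(y_0,\sqrt\xi)$ and put $t=t_\nu(y)$.

Condition on a given row $x^\top$ being heavy, and on its value. Put $A'=A-xx^\top$. Step 3 applies to $A'$, whose law is invariant under conjugation by diagonal sign matrices. So the off-diagonal part of $x^\top(A'-z)^{-1}x/\|x\|^2$ has second moment $O(1/\zeta)$. Therefore the spectral measure of $A'$ at $x/\|x\|$ converges to $\nu$ in probability, uniformly in $x$. By (ii) and Markov's inequality, whp some heavy row has its measure within $o(1)$ of $\nu$.

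If $s_1<t$, that row satisfies $A'<t$ and $x^\top(t-A')^{-1}x<1$. By (12), the left side is at least $(1-\varepsilon)\alpha/(\kappa+1/y)-o(1)$. This exceeds $1$ for small $\varepsilon$. Thus $s_1\ge t$ whp, and we let $y\downarrow y_0$. ∎

### C.3 Conclusion

Write $W=w$, and pass to a further subsequence along which $d^2/\alpha_n$ converges in $[0,\infty]$. We have $A_{jj}=1$ and $\mathbb EA^2=(1+(n-1)/r)I$. So $w^\top A^2w=O_P(1)$, and (11) gives $w^\top Aw=1+o_P(1)$.

If $d^2/\alpha_n\to\infty$, then $\|SX\|=o_P(d)$. The signal dominates, so $\tilde\lambda_1/d^2\to1$ and the overlap tends to $1$, as claimed. From now on, $d^2=O(\alpha_n)$.

**The case $\alpha<\infty$.** Proposition C.2 and Lemma B.1(2) give Assumption 2. By (12) and Proposition C.2, $g^{-1}(y)\to t_\nu(y\wedge y_0)$. So for each fixed $d>0$, with $y=\gamma/d^2$,
$$\theta(1+d^2)\to(\gamma+y)\,t_\nu(y\wedge y_0).$$
For $y>y_0$ this limit is strictly decreasing in $d$. For $y\le y_0$ it equals $\theta_G(d)/\xi$. Its unique minimum is therefore at $d^2=\max\{d_c^2,\gamma/y_0\}=\lim d_*^2$.

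The function $\log\theta$ is convex in $\log\ell$. So its minimizer converges, and so does its derivative wherever the limit is differentiable. Hence $\Theta\to\theta_G(d\vee d_*)/\xi$, and $c_+\to c_G(d)1\{d>d_*\}$ away from $d_*$. Theorem 1 gives the result.

**The case $\alpha=\infty$.** Here $s_1\to\infty$ and $d^2=O_P(s_1)$. Assumption 2 holds for $m=1$ because $w^\top Aw\to1$. It holds for $m\ge2$ because $A^m\le s_1^{m-2}A^2$.

For $t\ge(1+\varepsilon)s_1$ we have $g(t)=t^{-1}+O_P(t^{-2})$. So at $\ell=x\alpha_n$, with $x>0$ fixed,
$$t(\ell)/\alpha_n\to\max\{1,x/\gamma\},\qquad \theta(\ell)/\alpha_n\to\max\{\gamma,x\}.$$
Convexity gives $c_+(\ell)\to1\{x>\gamma\}$ for $x\ne\gamma$. Together with $\lambda_+\ge s_1p/n$, it also gives $\Theta(\ell)/\alpha_n\to\max\{\gamma,x\}$. Both limits extend to $\ell=o(\alpha_n)$ by monotonicity.

Finally, $d_*^2\sim\gamma\alpha_n$, while $\theta_G(d)/\xi\sim d^2$ and $c_G(d)\to1$ as $d\to\infty$. Theorem 1 again gives the result. ∎
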